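\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sn}{S^{n-1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Generic injectivity and stability by scaling]{A scaling proof of generic injectivity and stability for connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zhou's theorem that, on a simple manifold of any dimension, parallel transport along geodesics determines a connection and a Higgs field up to gauge, with a Lipschitz estimate, when the metric and the unknowns are close to real-analytic ones. No microlocal analysis is used. A suitably normalized backprojection of the attenuated ray transform differs from the Euclidean one by a compact operator. Dilation about a point makes this operator depend analytically on a parameter, and the analytic Fredholm theorem gives injectivity. The proof also removes two hypotheses from the stability estimate.
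\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a {\it simple} manifold of dimension $n\geq 2$: it is compact, its boundary is strictly convex, and each exponential map is a diffeomorphism from its domain onto $M$. Consider a pair $\A=(A,\Phi)$ consisting of a connection and a Higgs field on $M\times\C^k$, that is, a 1-form and a function with values in $\C^{k\times k}$. We write $\A(x,v)=A_x(v)+|v|_g\Phi(x)$.

Denote by $\p_+SM$ the set of unit vectors $z=(y,v)$ with $y\in\p M$ and $\mu(z):=\langle v,\nu(y)\rangle_g\geq0$, where $\nu$ is the inward unit normal. Each such $z$ starts a geodesic $\gamma_z:[0,\tau(z)]\to M$ that ends on $\p M$. Parallel transport along $\gamma_z$ and the {\it scattering data} are defined by
\[
\dot U_\A+\A(\gamma_z,\dot\gamma_z)U_\A=0,\quad U_\A(0)=\id,\qquad C_\A(z):=U_\A(\tau(z)).
\]
Put $d_\A p=[dp+Ap,\Phi p]$. If $p:M\to GL(k,\C)$ equals $\id$ on $\p M$, then $\A$ and $p^{-1}d_\A p$ have the same scattering data. The inverse problem asks whether this is the only ambiguity.

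Below, metrics and pairs are smooth, and {\it analytic} means real-analytic on a neighborhood of $M$ in a larger real-analytic manifold. The space $H^1(\p_+SM)$ is the usual Sobolev space of the compact manifold $\p_+SM$.

\begin{thm}\label{nonlinear}
Let $(M,g_0)$ be an analytic simple manifold and let $\A_0,\B_0$ be analytic pairs. There are $\epsilon,C>0$, depending only on these data, with the following property. If
\[
\|g-g_0\|_{C^4(M)}\leq\epsilon,\qquad \|\A-\A_0\|_{C^3(M)}+\|\B-\B_0\|_{C^3(M)}\leq\epsilon,
\]
then there is a smooth $p:M\to GL(k,\C)$ with $p|_{\p M}=\id$ such that
\begin{equation}\label{main}
\|\B-p^{-1}d_\A p\|_{L^2(M)}\leq C\|C_\B-C_\A\|_{H^1(\p_+SM)},
\end{equation}
the scattering data being taken with respect to $g$. In particular, if $C_\A=C_\B$, then $\B=p^{-1}d_\A p$.
\end{thm}

This contains both parts of the main theorem of Zhou \cite[Theorem 1.1]{Zh17}. There \eqref{main} is stated under two further hypotheses, which we do not need: that $\|\A_0-\B_0\|_{C^2}\leq\epsilon$, and that $\A$ and $\B$ have the same pullback to $\p M$.

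For the Euclidean problem see \cite{FU01,No02,Es04}. Uniqueness on simple surfaces was proved in \cite{PSU12} for unitary pairs and in \cite{PS20} for all pairs. In higher dimensions there are results under smallness conditions \cite{Sh00}, in negative curvature \cite{GPSU16}, and in the presence of a strictly convex function \cite{PSUZ19,Bo21}. In the analytic category the established method is analytic microlocal analysis. It was used in \cite{BQ87,SU05,FSU08,Zh17}, and has since been developed for general double fibration transforms \cite{MST23,CJR26}; see the survey \cite{JR26}.

As in \cite{Zh17}, the nonlinear problem reduces to a linear one. For a pair $h=[\alpha,f]$ of a 1-form and a function with values in $\C^k$, write $h(x,v)=\alpha_x(v)+|v|_gf(x)$. Its attenuated ray transform is
\[
I_\A h(z)=\int_0^{\tau(z)}U_\A(t)^{-1}h(\gamma_z(t),\dot\gamma_z(t))\,dt,\qquad z\in\p_+SM.
\]

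\begin{thm}\label{linear}
Let $(M,g_0)$ be an analytic simple manifold and let $\A_0$ be analytic. There are $\epsilon,C>0$ such that, if
\begin{equation}\label{close}
\|g-g_0\|_{C^4(M)}\leq\epsilon,\qquad \|\A-\A_0\|_{C^3(M)}\leq\epsilon,
\end{equation}
then for each smooth pair $h$ there is $q\in C^\infty(M;\C^k)$ with $q|_{\p M}=0$ and
\[
\|h-d_\A q\|_{L^2(M)}\leq C\|I_\A h\|_{H^1(\p_+SM)},\qquad \|q\|_{C^0(M)}\leq C\|h\|_{C^1(M)}.
\]
\end{thm}

In particular $I_\A$ is {\it s-injective}: its kernel consists of the pairs $d_\A q$ with $q|_{\p M}=0$. The proof of this fact in \cite{Zh17} has four stages: complex stationary phase, analytic regularity up to the boundary, recovery of the boundary jet, and analytic continuation of the gauge. Stability is then derived from a pseudodifferential parametrix. We replace all of this by two observations.

First, we do not use the adjoint of $I_\A$. We normalize the weight at the point of evaluation and average over Euclidean directions. The resulting operator is the {\it Euclidean} normal operator plus a compact remainder, whatever $g$ and $\A$ are, so Plancherel's theorem and Schur's test suffice to estimate it.

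Second, in normal coordinates $M$ is star-shaped. The problems on the dilates $sM$ form an analytic family which is Euclidean at $s=0$. Hence injectivity can fail only for a discrete set of $s$. Injectivity for any one $s>1$ implies injectivity on $M$.

Several ingredients come from earlier work. The reduction to a linear problem follows \cite{SU98,PSU12,PSUZ19,Zh17}. The passage from injectivity to an estimate that survives perturbation, and the description of normal operators by amplitudes in polar coordinates, come from \cite{SU04,SU05,FSU08}. Comparison with the Euclidean transform on small domains appears in \cite{MQ85,Il16}. The analytic Fredholm theorem was used to prove generic injectivity for a transport problem in \cite{SU08}, and shrinking a domain to exploit monotonicity is familiar from \cite{Sm65}. We are not aware of an earlier use of dilations in this way for ray transforms. No result from the literature on ray transforms is assumed in our proofs.

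Section \ref{prelim} fixes coordinates and defines the backprojection. Section \ref{stability} reduces Theorem \ref{linear} to the injectivity of one operator, which is proved in Section \ref{analytic}. Theorem \ref{nonlinear} is deduced in Section \ref{nonlin}. Appendix \ref{app} contains the standard decomposition of pairs.

\section{Preliminaries}\label{prelim}

We use $g_0$-normal coordinates centered at an interior point. They are analytic and cover a neighborhood of $M$. Geodesics from the center cross $\p M$ transversally, so
\[
M=\{r\omega:\ \omega\in\Sn,\ 0\leq r\leq R(\omega)\}\subset\R^n
\]
with $R$ smooth and positive. Put $M_s=sM$. Simplicity is an open condition on the metric (see \cite[Chapter 3]{PSU23} for the basic geometry of simple manifolds), and $(M_s,g_0)$ is isometric to $(M,s^2g_0(s\,\cdot))$. We may therefore fix $\lambda>1$ such that $g_0,\A_0$ are analytic near $M_{\lambda^3}$ and $(M_{\lambda^3},g_0)$ is simple. Set
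\[
\Omega=M_{\lambda^2},\qquad \widetilde M=M_{\lambda^3}.
\]

Given $g,\A$ as in \eqref{close}, we extend $g-g_0$ and $\A-\A_0$ smoothly to $\widetilde M$ by a linear extension operator that is bounded in the $C^3$ and $C^4$ norms. For small $\epsilon$, both $(M,g)$ and $(\widetilde M,g)$ are simple. The integrands $h$ are always extended by zero. Constants in $\lesssim$ and $\asymp$ are uniform under \eqref{close}. Norms and inner products on subsets of $\R^n$ are Euclidean; they are uniformly equivalent to those of $g$. We identify the sphere bundles of different metrics by rescaling vectors.

Let $\rho$ be a defining function of $\p M$. For $z\in\p_+SM$, the exit time $\tau(z)$ is a simple zero of the smooth function $t\mapsto\rho(\gamma_z(t))/t$. This holds by transversality when $\tau(z)>0$ and by strict convexity when $\tau(z)=0$. By the implicit function theorem, $\tau$ is smooth on $\p_+SM$ and depends continuously in $C^1$ on $g\in C^4$. Consequently $I_\A h$ is smooth for $h\in C^\infty(M)$ and vanishes where $\mu=0$, and
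\begin{equation}\label{cont}
(g,\A)\mapsto C_\A^{\pm1}\quad\text{is continuous from $C^4\times C^3$ to $C^1(\p_+SM)$.}
\end{equation}

The Euclidean adjoint of $d_\A:H^1_0(M_s)\to L^2(M_s)$ is
\[
\delta_\A:L^2(M_s)\to H^{-1}(M_s),\qquad \delta_\A[\alpha,f]=-\dv\alpha+\sum_jA_j^*\alpha_j+\Phi^*f.
\]
Its zeroth order terms are compact between these spaces. By Lemma \ref{decomp}, each $h\in L^2(M_s)$ can be written as $h'+d_\A q$ with $q\in H^1_0(M_s)$ and $\delta_\A h'=0$.

We now define the main operator. For $x\in\Omega$ and a {\it Euclidean} unit vector $\theta$, let $\gamma=\gamma_{x,\theta}$ be the maximal geodesic of $(\widetilde M,g)$ with $\gamma(0)=x$ and $\dot\gamma(0)=\theta$. Its speed is $c=|\theta|_{g(x)}$. Let $W=W_{x,\theta}$ solve $\dot W=W\A(\gamma,\dot\gamma)$ with $W(0)=\id$. For bounded $h$ supported in $\Omega$, put
\begin{equation}\label{defN}
Jh(x,\theta)=\int W(t)\,h(\gamma(t),\dot\gamma(t))\,dt,\qquad
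Nh(x)=\int_{\Sn}[\theta,c^{-1}]\,Jh(x,\theta)\,d\theta.
\end{equation}
Here $[\theta,c^{-1}]w$ denotes the pair $[\sum_j\theta_jw\,dx^j,\,c^{-1}w]$. Lemma \ref{structure} will show that $N$ has a kernel of size $O(|x-y|^{1-n})$, so it extends boundedly to $L^2(\Omega)$. For $q\in C_c^\infty(\Omega^o)$ we have $W\,d_\A q(\gamma,\dot\gamma)=\frac d{dt}\big(Wq(\gamma)\big)$. By density,
\begin{equation}\label{gauge}
Nd_\A q=0\qquad\text{for all }q\in H^1_0(\Omega).
\end{equation}

Finally, we recall two facts about bounded operators on Hilbert spaces.

\smallskip\noindent
(F1) {\it If $T$ is injective, $K$ is compact and $\|h\|\lesssim\|Th\|+\|Kh\|$, then $\|h\|\lesssim\|Th\|$.} Otherwise there are unit vectors $h_j$ with $Th_j\to0$ and $Kh_j$ convergent. They form a Cauchy sequence, whose limit is a unit vector in the kernel of $T$.

\smallskip\noindent
(F2) {\it Let $K(s)$ be a holomorphic family of compact operators on a connected open subset of $\C$. If $\id+K(s)$ is invertible for one $s$, then it is invertible outside a discrete set.} This is the analytic Fredholm theorem \cite[Theorem VI.14]{RS}.

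\section{Stability estimates}\label{stability}

Analyticity is not needed for the estimates of this section.

\subsection{Structure of $N$}

For $D\subset\R^n$ let
\[
Z_D=\{(x,r,\omega)\in D\times\R\times\Sn:\ x+r\omega\in D\}.
\]
For a matrix function $b$ on $Z_D$ and a pair $h$ supported in $D$, set
\[
K_bh(x)=\int_{\Sn}\int_\R b(x,r,\omega)\,h(x+r\omega)\,dr\,d\omega,\qquad x\in D.
\]
This operator has the kernel
\begin{equation}\label{kernel}
k_b(x,y)=|x-y|^{1-n}\sum_\pm b\Big(x,\pm|y-x|,\pm\frac{y-x}{|y-x|}\Big).
\end{equation}
Let $E$ be the convolution operator on $\R^n$ obtained by taking $b=\operatorname{diag}(\omega\omega^T,1)$.

\begin{lemma}\label{structure}
We have $N=E+K_b$, where $b$ is smooth near $Z_\Omega$ and vanishes for $r=0$. The map $(g,\A)\mapsto b$ is continuous from $C^4\times C^3$ to $C^2(Z_\Omega)$. If $g$ and $\A$ are analytic, so is $b$.
\end{lemma}

\begin{proof}
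Write $\gamma_{x,\theta}(t)=x+tm$, where $m=\int_0^1\dot\gamma_{x,\theta}(\sigma t)\,d\sigma$. Then $m\neq0$, because geodesics do not self-intersect and $m=\theta$ at $t=0$. Consider the change of variables
\begin{equation}\label{change}
(x,t,\theta)\mapsto(x,r,\omega)=\big(x,\ t|m|,\ m/|m|\big),\qquad\text{so that}\quad\gamma_{x,\theta}(t)=x+r\omega.
\end{equation}
For $t>0$, and likewise for $t<0$, it is the exponential map written in polar coordinates. On $t=0$ it is the identity and its Jacobian is $1$. By simplicity, it is therefore a diffeomorphism from the set where $x$ and $\gamma_{x,\theta}(t)$ lie in $\widetilde M^o$ onto $Z_{\widetilde M^o}$. Substituting in \eqref{defN} gives $N=K_a$ with
\[
a(x,r,\omega)=\Big|\frac{\p(t,\theta)}{\p(r,\omega)}\Big|
\begin{pmatrix}\theta\,\dot\gamma(t)^T&c\,\theta\\ c^{-1}\dot\gamma(t)^T&1\end{pmatrix}\otimes W(t).
\]
At $r=0$ this is
\[
a(x,0,\omega)=\begin{pmatrix}\omega\omega^T&|\omega|_g\,\omega\\ |\omega|_g^{-1}\omega^T&1\end{pmatrix}\otimes\id.
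\]
The off-diagonal blocks are odd in $\omega$, so they cancel in \eqref{kernel}. Thus $N=E+K_b$ with $b(x,r,\omega)=a(x,r,\omega)-a(x,0,\omega)$.

The geodesic flow and $W$ solve ordinary differential equations whose coefficients depend continuously in $C^3$ on $(g,\A)\in C^4\times C^3$. Hence the flow, $W$, the map \eqref{change} and its inverse vary continuously in $C^3$ on compact sets. The Jacobian, and so $b$, varies continuously in $C^2$. All these objects are analytic when $g$ and $\A$ are.
\end{proof}

\begin{lemma}\label{compact}
Let $D$ be $M_\lambda$ or $\Omega$. If $b$ is $C^2$ near $Z_D$ and vanishes for $r=0$, then $K_b:L^2(M)\to H^1(D)$ is compact, with norm $\lesssim\|b\|_{C^2(Z_D)}$.
\end{lemma}

\begin{proof}
If $x+r\omega\in M$ and $|r|<\operatorname{dist}(M,\p D)$, the segment from $(x,0,\omega)$ to $(x,r,\omega)$ lies in $Z_D$. Hence $|b|+|\nabla_\omega b|\lesssim|r|\,\|b\|_{C^2}$ for these $r$, and the same bound is trivial for larger $|r|$. By \eqref{kernel},
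\[
|k_b(x,y)|\lesssim\|b\|_{C^2}|x-y|^{2-n},\qquad|\nabla_xk_b(x,y)|\lesssim\|b\|_{C^2}|x-y|^{1-n}
\]
for $x\in D$ and $y\in M$. In particular $k_b(\cdot,y)\in W^{1,1}(D)$, and $\nabla K_b$ has kernel $\nabla_xk_b$. Schur's test gives the norm bound. It also shows that the parts of both kernels in $|x-y|<\eta$ define operators of norm $O(\eta)$. The remaining parts are Hilbert--Schmidt, which proves compactness.
\end{proof}

\subsection{The Euclidean estimate}

Write $\alpha=\beta+d\phi$ on $\R^n$, where $\hat\beta(\xi)$ is the orthogonal projection of $\hat\alpha(\xi)$ onto $\xi^\perp$ and $\phi\in H^1_{\rm loc}(\R^n)$. Since $\int_\R e^{ir\omega\cdot\xi}\,dr=2\pi\delta(\omega\cdot\xi)$,
\begin{equation}\label{fourier}
\widehat{Eh}(\xi)=\frac{2\pi|S^{n-2}|}{|\xi|}\Big[\frac{\hat\beta(\xi)}{n-1},\ \hat f(\xi)\Big].
\end{equation}
By Plancherel's theorem, $\|\nabla Eh\|_{L^2(\R^n)}\asymp\|\beta\|_{L^2(\R^n)}+\|f\|_{L^2}$. In particular $E:L^2(M)\to H^1(\Omega)$ is bounded.

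\begin{lemma}\label{euclid}
For $h=[\alpha,f]\in L^2(M)$,
\[
\|h\|_{L^2(M)}\lesssim\|Eh\|_{H^1(M_\lambda)}+\|\dv\alpha\|_{H^{-1}(M)}.
\]
\end{lemma}

\begin{proof}
Unmarked norms are $L^2$ norms. The shell $S=M_\lambda^o\setminus M$ is connected, and $d\phi=-\beta$ on it. Normalize $\phi$ to have mean zero on $S$. Poincar\'e's inequality gives $\|\phi\|_{H^1(S)}\lesssim\|\beta\|$. Extend $\phi|_S$ to $\psi\in H^1(M_\lambda)$ with $\|\psi\|_{H^1}\lesssim\|\beta\|$. Then $q=\phi-\psi$ belongs to $H^1_0(M)$ and satisfies $\|\alpha-dq\|\lesssim\|\beta\|\leq\|\alpha\|$. Hence $\|q\|_{H^1}\lesssim\|\alpha\|$ and
\[
\|\alpha\|^2=(\alpha,\alpha-dq)+(\alpha,dq)\lesssim\|\alpha\|\big(\|\beta\|+\|\dv\alpha\|_{H^{-1}(M)}\big).
\]
It follows that
\begin{equation}\label{whole}
\|h\|\lesssim\|\beta\|+\|f\|+\|\dv\alpha\|_{H^{-1}(M)}\lesssim\|\nabla Eh\|_{L^2(\R^n)}+\|\dv\alpha\|_{H^{-1}(M)}.
\end{equation}

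The operator $\nabla E:L^2(M)\to L^2(\R^n\setminus M_\lambda)$ has kernel $O(|x-y|^{-n})$, so it is Hilbert--Schmidt. Thus \eqref{whole} is the desired estimate up to a compact term. By (F1), it remains to show that $h=0$ if $Eh=0$ on $M_\lambda$ and $\dv\alpha=0$ in $M^o$. In that case $(Eh,h)=0$, so $\beta=0$ and $f=0$ by \eqref{fourier}. Then \eqref{whole} gives $h=0$.
\end{proof}

\subsection{Control by the boundary data}

\begin{lemma}\label{data}
For every smooth pair $h$ on $M$, $\ \|Nh\|_{H^1(\Omega)}\lesssim\|I_\A h\|_{H^1(\p_+SM)}$.
\end{lemma}

\begin{proof}
Since $M$ and $\widetilde M$ are both simple, a geodesic $\gamma_{x,\theta}$ that meets $M^o$ intersects $M$ in one segment. It enters transversally at a time $\ell=\ell(x,\theta)$, of either sign, with unit velocity $z=(y,v)\in\p_+SM$. Any other geodesic meets $M$ in at most one point. For a function $F$ on $\p_+SM$, let $F^\sharp(x,\theta)=W_{x,\theta}(\ell)F(z)$ for geodesics of the first kind, and $F^\sharp=0$ otherwise. Put
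\[
QF(x)=\int_{\Sn}[\theta,c^{-1}]\,F^\sharp(x,\theta)\,d\theta.
\]
Then $Jh=(I_\A h)^\sharp$, and so $Nh=QI_\A h$. It suffices to prove
\begin{equation}\label{Q}
\|QF\|_{H^1(\Omega)}\lesssim\|F\|_{H^1(\p_+SM)}
\end{equation}
for smooth $F$ vanishing on $\{\mu=0\}$. We may assume that $F$ vanishes near this set. Indeed, if $\chi$ is smooth, zero near $0$ and equal to $1$ on $[1,\infty)$, then $\chi(j\mu)F\to F$ both uniformly and in $H^1$. Under this assumption $F^\sharp$ is smooth.

Differentiating $\rho(\gamma_{x,\theta}(\ell))=0$ gives $|\nabla_x\ell|\lesssim1/\mu$, where $\mu=\mu(z)$. Therefore
\[
|F^\sharp|+|\nabla_xF^\sharp|\lesssim G(z)/\mu,\qquad G:=|F|+|\nabla F|.
\]
For $x\notin\p M$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
|QF(x)|^2+|\nabla QF(x)|^2\lesssim\Big(\int|\ell|^{1/2}\,\frac{d\theta}\mu\Big)\Big(\int|\ell|^{-1/2}G(z)^2\,\frac{d\theta}\mu\Big),
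\end{equation}
where both integrals are over the directions whose geodesics meet $M^o$.

Consider the first factor. The map $\theta\mapsto y\in\p M$ is injective on each of the sets $\pm\ell>0$, and $|\ell|\asymp|x-y|$. By \eqref{change}, the map $(t,\theta)\mapsto\gamma_{x,\theta}(t)$ has Jacobian $\asymp|t|^{n-1}$. At $t=\ell$ the normal component of the velocity is $\asymp\mu$, so $|\ell|^{n-1}d\theta\asymp\mu\,dS(y)$. The first factor is thus
\[
\lesssim\int_{\p M}|x-y|^{3/2-n}\,dS(y)\lesssim1,
\]
uniformly in $x$, because $\dim\p M=n-1$.

Now integrate the second factor over $x\in\Omega$. Parametrize $(x,\theta)$ by $z$ and the signed distance $t$ from $y$ to $x$ along $\gamma_z$. Then $|\ell|\asymp|t|$. Invariance of the Liouville measure (Santal\'o's formula) gives $dx\,d\theta\asymp\mu\,dt\,dz$. The integral is therefore
\[
\lesssim\int_{\p_+SM}G(z)^2\int_{|t|\leq\operatorname{diam}\widetilde M}|t|^{-1/2}\,dt\,dz\lesssim\|F\|_{H^1}^2.
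\]
With \eqref{CS}, this proves \eqref{Q}.
\end{proof}

\subsection{Generic stability}

Define
\[
T_{g,\A}:L^2(M)\to H^1(\Omega)\oplus H^{-1}(M),\qquad T_{g,\A}h=(Nh,\delta_\A h).
\]

\begin{prop}\label{generic}
If $T_{g_0,\A_0}$ is injective, then the conclusion of Theorem \ref{linear} holds.
\end{prop}

\begin{proof}
By Lemmas \ref{structure} and \ref{compact}, $T_{g_0,\A_0}$ is a compact perturbation of the operator $h\mapsto(Eh,-\dv\alpha)$, which is bounded below by Lemma \ref{euclid}. By (F1), $T_{g_0,\A_0}$ is bounded below. Lemmas \ref{structure} and \ref{compact} also show that $\|T_{g,\A}-T_{g_0,\A_0}\|\to0$ as $\epsilon\to0$. Hence, for small $\epsilon$, $T_{g,\A}$ is bounded below uniformly under \eqref{close}.

Given a smooth $h$, take $q$ from Lemma \ref{decomp}. It is smooth, vanishes on $\p M$, and satisfies $\|q\|_{C^0}\lesssim\|h\|_{C^1}$. By \eqref{gauge}, $T_{g,\A}(h-d_\A q)=(Nh,0)$. Lemma \ref{data} now gives
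\[
\|h-d_\A q\|_{L^2(M)}\lesssim\|Nh\|_{H^1(\Omega)}\lesssim\|I_\A h\|_{H^1(\p_+SM)}.\qedhere
\]
\end{proof}

\section{S-injectivity in the real-analytic category}\label{analytic}

In this section $(g,\A)=(g_0,\A_0)$, so the amplitude $b$ of Lemma \ref{structure} is analytic.

\begin{prop}\label{dilate}
There is $s\in(1,\lambda)$ with the following property. If $h\in L^2(M_s)$ satisfies $Nh=0$ in $\Omega$ and $\delta_\A h=0$ in $M_s^o$, then $h=0$.
\end{prop}

\begin{proof}
For $0\leq s\leq\lambda$ put
\[
b_s(x,r,\omega)=b(sx,sr,\omega)\ \text{ on }Z_{M_\lambda},\qquad \A_s(x)=s\A(sx)\ \text{ on }M,
\]
where $\A(sx)$ stands for the coefficient matrices $A_j(sx)$, $\Phi(sx)$. These are well defined because $M$ is star-shaped and $sM_\lambda\subset\Omega$. Define operators between fixed spaces by
\[
P_s:L^2(M)\to H^1(M_\lambda)\oplus H^{-1}(M),\qquad P_sh=(Eh+K_{b_s}h,\ \delta_{\A_s}h).
\]
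At $s=0$ both $b_s$ and $\A_s$ vanish. By Lemma \ref{euclid}, $P_0$ is bounded below, so it has a bounded left inverse $L$.

The function $(s,x,r,\omega)\mapsto b(sx,sr,\omega)$ is analytic near the compact set $[0,\lambda]\times Z_{M_\lambda}$. Hence $s\mapsto b_s$ extends holomorphically, in the $C^2$ norm, to a connected complex neighborhood of $[0,\lambda]$, and the extension still vanishes for $r=0$. The coefficients $sA_j^*(sx)$ and $s\Phi^*(sx)$ of $\delta_{\A_s}$ are also real-analytic, so they extend in the same way. By Lemma \ref{compact}, $P_s-P_0$ is a holomorphic family of compact operators. The operator
\[
LP_s=\id+L(P_s-P_0)
\]
is the identity at $s=0$. By (F2) it is invertible outside a discrete set. Choose $s\in(1,\lambda)$ such that $P_s$ is injective.

Let $h$ be as in the statement, and define $h_s\in L^2(M)$ componentwise by $h_s(x)=h(sx)$. Replacing $r$ by $sr$ in the integrals defining $E$ and $K_b$, and using the chain rule, we get
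\[
(Nh)(sx)=s\,(E+K_{b_s})h_s(x),\qquad s\,(\delta_\A h)(sx)=\delta_{\A_s}h_s(x).
\]
Thus $P_sh_s=0$, and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By Proposition \ref{generic}, we need only show that $T_{g,\A}$ is injective. Let $h\in L^2(M)$ satisfy $Nh=0$ in $\Omega$ and $\delta_\A h=0$ in $M^o$. Take $s$ from Proposition \ref{dilate}, and decompose the zero extension of $h$ on $M_s$:
\[
h=h'+d_\A q,\qquad q\in H^1_0(M_s),\qquad\delta_\A h'=0\ \text{ in }M_s^o.
\]
By \eqref{gauge}, $Nh'=0$, so $h'=0$. In particular $dq+Aq=0$ in $M_s\setminus M$. Along almost every ray from the origin this is a linear ordinary differential equation for $q$, with zero value on $\p M_s$. Hence $q=0$ in $M_s\setminus M$, and so $q\in H^1_0(M)$. It follows that
\[
\|h\|_{L^2}^2=(h,d_\A q)=\langle\delta_\A h,q\rangle=0.\qedhere
\]
\end{proof}

\section{The non-linear problem}\label{nonlin}

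Let $\hat\A$ be the pair on the bundle $M\times\C^{k\times k}$ given by $\hat\A V=\B V-V\A$, and define $\hat\A_0$ in the same way from $\A_0,\B_0$. Then $\hat\A_0$ is analytic and $\|\hat\A-\hat\A_0\|_{C^3}\lesssim\epsilon$. Theorem \ref{linear} therefore applies to $\hat\A$, in rank $k^2$.

Parallel transport for $\hat\A$ is $V\mapsto U_\B VU_\A^{-1}$. For a smooth matrix function $V$ on $M$, along each geodesic we have
\begin{equation}\label{pseudo}
\frac d{dt}\big(U_\B^{-1}VU_\A\big)=U_\B^{-1}\,(d_{\hat\A}V)(\gamma,\dot\gamma)\,U_\A.
\end{equation}
If $V|_{\p M}=\id$, integration gives the pseudolinearization identity
\[
I_{\hat\A}\,d_{\hat\A}V=C_\B^{-1}(C_\A-C_\B).
\]
By \eqref{cont}, $C_\B^{-1}$ is uniformly bounded in $C^1$. Now let $V_0$ be any smooth matrix function with $V_0|_{\p M}=\id$. Apply Theorem \ref{linear} to $h=d_{\hat\A}V_0$ and set $V=V_0-q$. Then $V$ is smooth, $V|_{\p M}=\id$, and
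\begin{equation}\label{V}
\|d_{\hat\A}V\|_{L^2}\lesssim\|C_\B-C_\A\|_{H^1},\qquad\|V-V_0\|_{C^0}\lesssim\|d_{\hat\A}V_0\|_{C^1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Suppose first that $C_{\A_0}\neq C_{\B_0}$ for the metric $g_0$. By \eqref{cont}, for small $\epsilon$ the norm $\|C_\B-C_\A\|_{H^1}$ is bounded below by a positive constant. Since $\|\B-\A\|_{L^2}$ is bounded above, \eqref{main} holds with $p=\id$.

Suppose now that $C_{\A_0}=C_{\B_0}$ for $g_0$. Apply \eqref{V} to the data $(g_0,\A_0,\B_0)$ with $V_0=\id$. This gives a smooth $V_*$ with $V_*|_{\p M}=\id$ and $d_{\hat\A_0}V_*=0$. By \eqref{pseudo}, $V_*=U_{\B_0}U_{\A_0}^{-1}$ along each $g_0$-geodesic from the boundary, so $V_*$ is invertible.

Next apply \eqref{V} to $(g,\A,\B)$ with $V_0=V_*$. Since $d_{\hat\A}V_*=(\hat\A-\hat\A_0)V_*$, we obtain $\|V-V_*\|_{C^0}\lesssim\epsilon$. For small $\epsilon$, the matrix $V$ is therefore invertible with uniformly bounded inverse. Put $p=V^{-1}$. Then $p|_{\p M}=\id$ and
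\[
\B-p^{-1}d_\A p=(dV+\B V-V\A)V^{-1}=(d_{\hat\A}V)V^{-1}.
\]
The first estimate in \eqref{V} gives \eqref{main}.
\end{proof}

\appendix

\section{An orthogonal decomposition of pairs}\label{app}

The following standard lemma is a Euclidean version of the decomposition used in \cite{Zh17}. We include its proof.

\begin{lemma}\label{decomp}
Let $D=M_s$ with $1\leq s\leq\lambda$. For each $h\in L^2(D)$ there is $q\in H^1_0(D)$ with $\delta_\A(h-d_\A q)=0$ in $D^o$. If $h$ is smooth on $D$, then so is $q$, and $\|q\|_{C^0}\leq C\|h\|_{C^1}$. The constant depends only on $D$ and a bound for $\|\A\|_{C^1}$.
\end{lemma}

\begin{proof}
For $q\in C_c^\infty(D^o)$ we have $|\p_1q|\leq C|q|+|d_\A q|$. Gr\"onwall's inequality along lines parallel to the $x^1$-axis gives $\|q\|_{L^2}\lesssim\|d_\A q\|_{L^2}$, and hence $\|q\|_{H^1}\lesssim\|d_\A q\|_{L^2}$. Thus $d_\A H^1_0(D)$ is closed in $L^2(D)$. Let $d_\A q$ be the orthogonal projection of $h$ onto this subspace. Then $\delta_\A(h-d_\A q)=0$ and $\|q\|_{H^1}\lesssim\|h\|_{L^2}$.

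The equation for $q$ reads $-\Delta q=\delta_\A h+Yq$, where $Y$ is a first order operator whose coefficients are bounded in terms of $\|\A\|_{C^1}$. If $h$ is smooth, regularity for the Dirichlet Laplacian shows that $q$ is smooth up to the boundary. Fix $m>n$. The estimate $\|q\|_{W^{2,m}}\lesssim\|\Delta q\|_{L^m}$ for functions vanishing on $\p D$ \cite[Lemma 9.17]{GT} gives
\[
\|q\|_{W^{2,m}}\lesssim\|h\|_{C^1}+\|q\|_{W^{1,m}}.
\]
For every $\eta>0$ we have $\|q\|_{W^{1,m}}\leq\eta\|q\|_{W^{2,m}}+C_\eta\|q\|_{L^2}$. Taking $\eta$ small, we conclude that $\|q\|_{C^0}\lesssim\|q\|_{W^{2,m}}\lesssim\|h\|_{C^1}$.
\end{proof}

\end{document}
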